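\documentclass[parskip=half,bibliography=totoc]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hyp}{\mathbb H\mathrm H}
\newcommand{\HP}{\mathbb H\mathrm P}
\newcommand{\CP}{\mathbb C\mathrm P}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\db}{\bar\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
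\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Negatively curved quaternionic K\"ahler manifolds with any number of finite volume ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $n,k\geq1$ we construct complete quaternionic K\"ahler manifolds of dimension $4n$ with $k$ ends of finite volume and one end of infinite volume, which have no non-zero Killing field, even locally. Their sectional curvature is negatively pinched, so they are aspherical. The finite volume ends are asymptotic to arbitrarily prescribed quaternionic hyperbolic cusps with compact cross-section, and each choice of cusps yields a continuum of locally distinct metrics.

\emph{Keywords: quaternionic K\"ahler manifolds, cusps, twistor spaces, Maurer--Cartan equation}\par
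\emph{MSC classification: 53C26, 53C28.}
\end{abstract}

\tableofcontents

\section{Introduction}

The group $\Sp(n)\Sp(1)$ is the only entry in Berger's list of holonomy groups \cite{Ber} for which every known compact example is locally symmetric. The corresponding manifolds are called quaternionic K\"ahler. In dimension four, the term refers to half-conformally flat Einstein manifolds. When the scalar curvature is negative there are many complete examples: LeBrun \cite{LeB91} found an infinite-dimensional family of deformations of the quaternionic hyperbolic space $\Hyp^n$. However, no complete example of finite volume is known apart from the locally symmetric ones, see \cite[\S14.1]{Ye}. This leads to the study of manifolds in which at least some of the ends have finite volume.

Cort\'es, R\"oser and Thung \cite[Thm.~1.1]{CRT} used the one-loop deformed $c$-map to construct complete, locally inhomogeneous quaternionic K\"ahler manifolds $\R\times K$ of dimension $4$ and $8$, with $K$ compact and aspherical and with one end of finite volume. In higher dimensions their cross-sections are non-compact, for an arithmetic reason. Cort\'es \cite{Cor} then obtained non-locally symmetric examples with one finite volume end in every dimension $4n\geq8$, from metrics on bundles over hyper-K\"ahler manifolds (see Fowdar \cite{Fow}). Here $K$ is a $T^3$-bundle over a product of K3 surfaces, and is not aspherical. In dimension four, Li and Liu \cite{LL} recently constructed infinite-dimensional families of circle-invariant examples with one real or complex hyperbolic cusp. All these manifolds have non-zero Killing fields, and none has more than one end of finite volume.

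We remove the restrictions on the dimension, the number of ends and the symmetry simultaneously, and we do so with negative curvature. Let $\mc N$ be the quaternionic Heisenberg group of dimension $4n-1$. By a \emph{cusp group} we mean a torsion-free, discrete, co-compact subgroup $\Gamma\subset\mc N\rtimes\Sp(n-1)\Sp(1)$, for instance a lattice in $\mc N$. The manifold $\Gamma\backslash\Hyp^n$ has one end of finite volume, its \emph{cusp}, with compact cross-section $\Gamma\backslash\mc N$. Our main result combines Theorem~\ref{thm:general} and Proposition~\ref{prop:sum}.

\begin{thm}\label{thm:main}
Let $n,k\geq1$, let $\Gamma_1,\dots,\Gamma_k$ be cusp groups and let $0<\varepsilon<1$. There is a $4n$-manifold $X$ with fundamental group $\Gamma_1*\dots*\Gamma_k$ which carries a continuum of complete quaternionic K\"ahler metrics of equal scalar curvature, no two of them locally isometric, with the following properties.
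\begin{enumerate}[\upshape(i)]
\item $X$ has exactly $k+1$ ends. For $i\leq k$, the $i$-th end has finite volume and is exponentially asymptotic in $C^2$ to the cusp of $\Gamma_i\backslash\Hyp^n$. The last end has infinite volume.
\item The sectional curvature lies in $[-4-\varepsilon,-1+\varepsilon]$. In particular, $X$ is aspherical.
\item No open subset of $X$ admits a non-zero Killing field.
\end{enumerate}
\end{thm}

For $k=1$ the manifold is $\R\times\Gamma_1\backslash\mc N$. This case already extends the existence statement of \cite[Thm.~1.1]{CRT} to all dimensions.

\begin{cor}\label{cor:one}
In every dimension $4n\geq4$ there are complete, locally inhomogeneous quaternionic K\"ahler manifolds diffeomorphic to $\R\times K$, with $K$ a compact nilmanifold, such that exactly one of the two ends has finite volume.
\end{cor}

The total volume of our examples is infinite, so the finite volume problem itself remains open.

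We start from a quaternionic hyperbolic manifold $M$ with $k$ cusps and compact boundary at infinity. Following LeBrun's treatment of the ball \cite{LeB91}, we extend its twistor space slightly beyond that boundary and deform it as a complex contact manifold. LeBrun's deformations come from regluing open sets. Ours are obtained by solving a Maurer--Cartan equation, with decay along the cusps. The geometric input is a function on $M$ which is a Busemann function in each cusp and whose Hessian has positive trace on every two-plane. On the twistor space it gives weighted estimates of Andreotti--Vesentini--H\"ormander type \cite{AV,Hor} for $(0,2)$-forms, which is the degree in which the obstructions lie. The non-linear equation is then solved by Newton iteration, in the spirit of Hamilton \cite{Ham} and Webster \cite{Web}.

Section~\ref{sec:prelim} collects the background material. The analysis on the twistor space is carried out in Section~\ref{sec:def}. In Section~\ref{sec:metrics} we pass to quaternionic K\"ahler metrics, study their ends and their Killing fields, and construct $M$.

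\section{Preliminaries}\label{sec:prelim}

\subsection{Quaternionic hyperbolic space and its cusps}

Consider the right $\HH$-vector space $V=\HH\oplus\HH^{n-1}\oplus\HH$ with the Hermitian form $h$ of signature $(n,1)$ given by
\[
h(q,q)=|q'|^2-\Re(\bar q_0q_n),\qquad q=(q_0,q',q_n).
\]
The group $G=\Sp(n,1)/{\pm1}$ acts on $\HP^n$, and $\Hyp^n$ is the set of negative lines. We normalize its metric $g_0$ so that the minimum of the sectional curvature is $-4$. In the affine chart $\HH^n=\{q_0=1\}$ we have $\Hyp^n=\{t>0\}$, where $t=\Re q_n-|q'|^2$. The functions
\begin{equation}\label{eq:bus}
B_\infty=-\tfrac12\log t,\qquad B_0=-\tfrac12\log t+\log|q_n|
\end{equation}
are Busemann functions. They have gradient of length one, and their Hessians have eigenvalues $0,1,2$ with multiplicities $1,4n-4,3$. Hence these Hessians have trace at least $1$ on every two-plane.

The group $\mc N\rtimes\Sp(n-1)\Sp(1)\subset G$ preserves $\HH^n$ and $t$, and $\mc N$ acts simply transitively on each level set of $t$. For a cusp group $\Gamma$ we therefore have a manifold
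\[
\hat C_\Gamma=\Gamma\backslash\{t>-1\}\cong(\Gamma\backslash\mc N)\times(-1,\infty),
\]
which contains $\Gamma\backslash\Hyp^n$. The cusp $\{t>1\}$ has finite volume. A unit ball of $\Hyp^n$ centered at height $t\geq1$ maps to the quotient with multiplicity $O(t^{2n+1})$.

\subsection{Hyper-K\"ahler cones}

We use Swann's correspondence in the following form, see \cite{Swa} and \cite[\S1]{ACDM}.

\begin{thm}\label{thm:swann}
Let $\pr:P\to X^{4n}$ be a principal $\HH^*/{\pm1}$-bundle and let $\xi$ generate the action of $\R_{>0}$. Let $(\hat g,I_1,I_2,I_3)$ be a pseudo-hyper-K\"ahler structure on $P$ which is \emph{conical}, meaning that $\nabla\xi=\id$ and that the fields $I_\mu\xi$ generate the action of $\Sp(1)$. Suppose that $r=-\hat g(\xi,\xi)$ is positive. Then
\begin{equation}\label{eq:metric}
\pr^*g=\frac1r\,\hat g+\frac1{r^2}\sum_{\mu=0}^3\vartheta_\mu^2,\qquad\vartheta_\mu=\hat g(I_\mu\xi,\cdot),\quad I_0=\id,
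\end{equation}
defines a possibly indefinite quaternionic K\"ahler metric $g$ on $X$, with the scalar curvature of $g_0$. Its curvature tensor is $R_0+W$, where $R_0$ is the curvature tensor of quaternionic hyperbolic type built from $g$ and the quaternionic structure, and $\pr^*W=R_{\hat g}/r$ as $(0,4)$-tensors. Every Killing field of $g$ lifts to a Killing field of $\hat g$ which preserves $\xi$ and the $I_\mu$.\qed
\end{thm}

Note that $\vartheta_0=-\frac12dr$. The flat metric $\hat g_0=\Re h$ gives $g=g_0$.

\subsection{The twistor space and the Maurer--Cartan equation}

Let $\hat M$ be a manifold with an atlas of charts in $\HP^n$ whose transition maps lie in $G$. The negative lines form an open subset $M\subset\hat M$, which carries the metric $g_0$. The fibrations $(V\setminus0)/{\pm1}\to\CP^{2n+1}\to\HP^n$ induce bundles $P\to Z\to\hat M$, and $Z$ is the twistor space \cite{Sal}. Here $V$ is a complex vector space by right multiplication with $\bi$. We write $z^k$ for complex linear coordinates, $\zeta=\sum z^k\partial/\partial z^k$ for the Euler field, and $R_q$ for right multiplication by $q\in\HH^*$.

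Decompose $\HH=\C\oplus\bj\C$ and let $\Theta_0$ be the $\bj$-component of $h(v,dv)$. It is a holomorphic one-form on $P$ with
\[
R_\lambda^*\Theta_0=\lambda^2\Theta_0\quad(\lambda\in\C^*),\qquad R_\bj^*\Theta_0=\overline{\Theta}_0,\qquad\Theta_0(\zeta)=0,
\]
and $d\Theta_0$ is a complex symplectic form with constant coefficients. For a function $f$, not necessarily holomorphic, define the $(1,0)$-field $X_f$ by $\iota_{X_f}d\Theta_0=\partial f$. Put $\{f,f'\}=X_ff'$ and $\{f\,d\bar z^I,f'd\bar z^J\}=\{f,f'\}\,d\bar z^I\wedge d\bar z^J$.

Let $\mc A^q$ denote the $(0,q)$-forms $a$ on $P$ with $R_\lambda^*a=\lambda^2a$ and $\iota_{\bar\zeta}a=0$. These are the $(0,q)$-forms on $Z$ with values in the line bundle $\mc L$ modelled on $\mc O(2)$. As the Poisson tensor is constant, $(\mc A^\bullet,\db,\{\cdot,\cdot\})$ is a differential graded Lie algebra. The map $a\mapsto\overline{R_\bj^*a}$ is an antilinear involutive automorphism of it, whose fixed points we call \emph{real}. For $a\in\mc A^1$ put
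\[
E(a)=\db a+\tfrac12\{a,a\},\qquad\db_a=\db+\{a,\cdot\}.
\]
Then
\begin{equation}\label{eq:dgla}
\db_aE(a)=0,\qquad\db_a^2=\{E(a),\cdot\},\qquad E(a-b)=E(a)-\db_ab+\tfrac12\{b,b\}.
\end{equation}
The meaning of the Maurer--Cartan equation $E(a)=0$ is well known, see \cite{MW} and \cite[\S5.3]{KR}.

\begin{lem}\label{lem:kernel}
Let $a=\sum a_kd\bar z^k$ satisfy $E(a)=0$ and put $\Theta=\Theta_0+a$. Then $\ker d\Theta\subset T^\C P$ is spanned by the fields $\partial/\partial\bar z^k+X_{a_k}$. In particular, it annihilates $\mu\in\mc A^0$ if and only if $\db_a\mu=0$.
\end{lem}
\begin{proof}
Contracting $d\Theta=d\Theta_0+\sum\partial a_l\wedge d\bar z^l+\db a$ with the $k$-th field gives
\[
\sum_l\Big(\frac{\partial a_l}{\partial\bar z^k}-\frac{\partial a_k}{\partial\bar z^l}+\{a_k,a_l\}\Big)d\bar z^l=\iota_{\partial/\partial\bar z^k}E(a)=0.
\]
The kernel is no larger, because $d\Theta$ agrees with $d\Theta_0$ on $T^{1,0}P$.
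\end{proof}

\begin{rem}\label{rem:adjoint}
In a holomorphic chart of $Z$ and a holomorphic trivialization of $\mc L$, the bracket $\{a,f\}$ equals $\sum\Lambda^{jk}\partial_ja\wedge\partial_kf$, with $\Lambda$ skew-symmetric, plus terms containing only one derivative. When the derivative is moved off $f$ by integration by parts, the second derivatives of $a$ cancel. Thus the coefficients of $\{a,\cdot\}$ \emph{and of its formal adjoint} depend only on the one-jet of $a$.
\end{rem}

\section{Deformations of the twistor space}\label{sec:def}

\subsection{Admissible manifolds}

\begin{mydef}\label{def:adm}
Let $M\subset\hat M$ be as above, with $M$ connected, and let $\rho:\hat M\to(-1,\infty)$ be smooth and proper. We call $(\hat M,\rho)$ \emph{admissible} if
\begin{enumerate}[(i)]
\item $M=\{\rho>0\}$, and $0$ is a regular value of $\rho$;
\item for large $A$, the set $\{\rho>A\}$ is a finite disjoint union of cusps $\{t>A\}\subset\hat C_\Gamma$, on which $\rho=t$;
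\item the function $\varphi=-\frac12\log\rho$ on $(M,g_0)$ satisfies $|d\varphi|\leq1$, and $\Hess\varphi$ has trace at least $\frac12$ on every two-plane;
\item $\varphi$ has a strict local minimum at some point $o\in M$.
\end{enumerate}
\end{mydef}

Examples are given in Section~\ref{sec:sum}. Until then we fix an admissible pair, and regard functions on $\hat M$ also as functions on $Z$. For a small constant $\rho_0>0$ put
\[
\psi=-\tfrac12\log(1+\rho/\rho_0)\quad\text{on }\{\rho>-\rho_0\},\qquad Z_c=\{\psi<c\}\subset Z.
\]
Then $\psi$ is a proper map to $\R$ with no critical points in $\{\psi\geq0\}$. We have $M=\{\psi<0\}$, and $\psi\to-\infty$ along the cusps.

We say that a collection of tensors, including a metric, has \emph{bounded local geometry} on $Z_4$ if their pullbacks by $\exp_z$ to the ball $\mc B_z\subset T_zZ$ of some fixed radius are bounded in every $C^l$, uniformly in $z\in Z_4$. No bound on the injectivity radius is required.

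\begin{lem}\label{lem:levi}
If $\rho_0$ is small, there are Hermitian metrics on $Z$ and $\mc L$ over $\{\rho>-\rho_0\}$, invariant under the real structure, with the following properties on $Z_4$. Together with $d\psi$ and the bracket they have bounded local geometry. Over the cusps they are uniformly equivalent to $G$-invariant metrics. The sum of any $q\geq2$ eigenvalues of the Levi form of $\psi$ is at least $\frac12$.
\end{lem}
\begin{proof}
We first show that the Levi form has at least $2n$ positive eigenvalues, out of $2n+1$. On $\{\rho\geq7\rho_0\}$ the tensor
\[
\Hess\psi=\frac{\rho}{\rho+\rho_0}\Big(\Hess\varphi-\frac{2\rho_0}{\rho+\rho_0}\,d\varphi^2\Big)
\]
has trace at least $\frac15$ on every two-plane. Each horizontal vector of $Z|_M$ is tangent to a holomorphic disc $z\mapsto[v+wz]$ with $h(v,w)=0$, and this disc projects conformally onto a totally geodesic surface. Hence the Levi form is uniformly positive on the horizontal distribution, which has complex rank $2n$.

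The compact hypersurface $\{\rho=0\}\subset Z$ is locally the null quadric of a complex Hermitian form of signature $(2n,2)$. So the Levi form of $-\rho$ has $2n-1$ positive eigenvalues on its complex tangent spaces. For a large constant $A$, the form $-\partial\db\rho+A\,\partial\rho\wedge\db\rho$ then has $2n$ positive eigenvalues near this hypersurface. Now $\partial\db\psi$ is a positive multiple of $-\partial\db\rho+(\rho+\rho_0)^{-1}\partial\rho\wedge\db\rho$. The claim follows on $\{-\rho_0<\rho\leq7\rho_0\}$ once $\rho_0$ is small.

We now adapt the metric, as in \cite{AV} and \cite[Ch.~IX]{Dem}. Choose metrics on $Z$ and $\mc L$ which are invariant under the real structure and $G$-invariant over the cusps. Let $S$ be the Hermitian endomorphism representing the Levi form. Its second smallest eigenvalue is at least some $c_0>0$ on $Z_4$. Choose a smooth function $\lambda:\R\to\R_{>0}$ with $\lambda(x)=x$ for $x\geq c_0$ and $\lambda(x)\geq-2x$ everywhere, and replace the metric $\langle\cdot,\cdot\rangle$ on $Z$ by $\langle\lambda(S)\cdot,\cdot\rangle$. Now $2n$ of the eigenvalues equal $1$, and the remaining one is at least $-\frac12$. Bounded local geometry holds because $S$ and $d\psi$ are bounded over the cusps together with all their derivatives.
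\end{proof}

We fix these metrics, and metric connections $\nabla$ determined by them. Since the geodesic flow preserves the Liouville measure, every function $f\geq0$ supported in $\overline{Z}_3$ satisfies
\begin{equation}\label{eq:local}
\int_Z\int_{\mc B_z}\beta(|w|)\,f(\exp_zw)\,dw\,dz=\Big(\int_{\mc B}\beta(|w|)\,dw\Big)\int_Zf
\end{equation}
for any radial function $\beta\geq0$, provided the balls are small. Thus uniform $L^2$-inequalities on the balls $\mc B_z$ integrate to global ones, although the cusps collapse.

\subsection{Weighted estimates}

Let $\tau\geq4n+4$ be a constant, to be fixed in the next lemma. A \emph{weight} is a convex $C^2$-function $\chi:\R\to\R$ with $\chi(x)=\tau x$ for $x\ll0$. In particular $\chi'\geq\tau$. We abbreviate $\chi'(\psi)$ to $\chi'$ and put
\[
\norm f_\chi^2=\int|f|^2e^{-\chi(\psi)},\qquad D=\db_a+\db_a^*,
\]
where formal adjoints refer to this norm. In this subsection the constants $C,\eta,\kappa>0$ depend only on the data fixed so far. In particular, they are independent of the weight.

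\begin{lem}\label{lem:basic}
If $\tau$ is large and $\eta$ is small, the following holds for every weight, every $c\leq3$ and every $a\in\mc A^1(Z_c)$ with $|a|_{C^3}\leq\eta$. For $f$ compactly supported in $Z_c$,
\begin{align}
\norm{\sqrt{\chi'}f}_\chi^2&\leq C\big(\norm{\db_af}_\chi^2+\norm{\db_a^*f}_\chi^2\big)&&\text{if $f\in\mc A^q$, $q\geq2$},\label{eq:basic}\\
\norm{\nabla f}_\chi&\leq C\big(\norm{Df}_\chi+\norm{\chi'f}_\chi\big)&&\text{if $f\in\mc A^\bullet$}.\label{eq:garding}
\end{align}
\end{lem}
\begin{proof}
Put $\Phi=\chi(\psi)$. The operator $e^{-\Phi/2}De^{\Phi/2}$ is a small perturbation of the unweighted elliptic operator $\db+\db^*$, up to terms of order zero and size $O(\chi')$. This gives \eqref{eq:garding}.

For \eqref{eq:basic} we repeat H\"ormander's computation \cite{Hor}, to make clear that it does not need $E(a)=0$. Suppose first that $f$ is compactly supported in a ball $\mc B_z$. In unitary frames we have $\db_a=A+O(1)$ with $A=\sum e_j\bar L_j$. Here $e_j$ is exterior multiplication by the $j$-th element of a unitary frame of $\Lambda^{0,1}$, and the complex vector fields $\bar L_j$ are $C^2$-close to the dual frame. The relations $e_j^*e_k+e_ke_j^*=\delta_{jk}$ give
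\begin{equation}\label{eq:weitz}
A^*A+AA^*=\sum_j\bar L_j^*\bar L_j+\sum_{j,k}e_ke_j^*[\bar L_k,\bar L_j^*].
\end{equation}
We have $\bar L_j^*=-L_j+L_j\Phi+O(1)$, where the last term is a function bounded in $C^1$. Writing $[L_j,\bar L_k]=\sum_l(c_{jk}^lL_l+d_{jk}^l\bar L_l)$, we obtain
\[
[\bar L_k,\bar L_j^*]=\chi'\psi_{jk}+\chi''L_j\psi\,\bar L_k\psi+\sum_l\big(d_{jk}^l\bar L_l-c_{jk}^l\bar L_l^*\big)+O(1),
\]
where $\psi_{jk}=\bar L_kL_j\psi+\sum_lc_{jk}^lL_l\psi$. For $a=0$ the matrix $(\psi_{jk})$ is the Levi form, and in general it differs from it by $O(\eta)$. By Lemma~\ref{lem:levi}, the Hermitian part of $\sum\psi_{jk}e_ke_j^*$ is therefore at least $\frac14$ in degrees $q\geq2$. The term with $\chi''$ contributes a non-negative operator. After an integration by parts, the first order terms contribute at most $C\norm f_\chi(\sum\norm{\bar L_lf}_\chi+\norm f_\chi)$, and the derivatives are absorbed by the first sum in \eqref{eq:weitz}. Hence
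\[
\norm{\sqrt{\chi'}f}_\chi^2\leq C\big(\norm{\db_af}_\chi^2+\norm{\db_a^*f}_\chi^2+\norm f_\chi^2\big).
\]
For general $f$, apply this to $\exp_z^*f$ times a fixed radial cut-off function and use \eqref{eq:local}. The commutators with the cut-off do not involve $\chi$, so the same inequality results, with $C$ independent of $\tau$. Finally take $\tau\geq2C$.
\end{proof}

From now on $\tau$ is fixed. By cutting off with functions of $\psi$, both inequalities extend to all $f$ which vanish near $\partial Z_c$ and satisfy $\norm f_\chi+\norm{\nabla f}_\chi<\infty$.

The next lemma solves $\db_av=F$ approximately, even though $\db_a^2\neq0$. To avoid questions of boundary regularity we solve a Dirichlet problem with a weight that is steep near the boundary, and control the effect of the boundary by an estimate of Agmon type \cite{Agm}. A subscript on a form of mixed degree denotes its component of that degree.

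\begin{lem}\label{lem:solve}
After decreasing $\eta$, the following holds. Let $c\leq3$, $0<\delta\leq\frac1{10}$, let $\chi_0$ be a weight, and let $a\in\mc A^1(Z_c)$ satisfy $|a|_{C^3}\leq\eta$. Put $E=E(a)$ and $\epsilon=|E|_{C^1}$, and let $T$ satisfy
\[
T\geq\delta^{-1},\qquad T^2\geq\chi_0'(c),\qquad T^2\epsilon\leq\eta.
\]
Let $F\in\mc A^2(Z_c)$ satisfy $\db_aF=0$ and $\norm F_{\chi_0}<\infty$. Then on $Z_{c-3\delta}$ there are forms $u$ of even and $v$ of odd degree such that, with adjoints referring to $\chi_0$ and with $y=F-\db_av_1$,
\begin{gather}
Du=v,\qquad Dv=F-\chi_0'u_0,\qquad Dy=-\{E,v_1\}+\{E,\cdot\}^*v_3,\label{eq:system}\\
\norm u_{\chi_0}+\norm v_{\chi_0}\leq C\norm F_{\chi_0},\qquad\norm y_{\chi_0}\leq CT^3\big(\epsilon+e^{-\kappa T\delta^2}\big)\norm F_{\chi_0}.\label{eq:bounds}
\end{gather}
If $a$ and $F$ are real, so are $u$ and $v$.
\end{lem}
\begin{proof}
Assume $\norm F_{\chi_0}=1$. Put $x=\max(\psi-c+3\delta,0)$, and define a weight $\chi$ by $\chi(\psi)=\chi_0(\psi)+T^2x^3$. It agrees with $\chi_0$ on $Z_{c-3\delta}$, and $3T^2x^2\leq\chi'\leq4T^2$ on $Z_c$. In this proof all norms and adjoints refer to $\chi$.

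\emph{The Dirichlet problem.} On compactly supported forms of even degree consider the Hermitian form $Q(f)=\norm{Df}^2+\norm{\sqrt{\chi'}f_0}^2$. By \eqref{eq:dgla},
\[
\norm{Df}^2=\norm{\db_af}^2+\norm{\db_a^*f}^2+2\Re(\{E,f\},f).
\]
By \eqref{eq:garding}, the last term has absolute value at most $C\epsilon T^2(Q(f)+\norm f^2)$. For small $\eta$, applying \eqref{eq:basic} to $f_2,f_4,\dots$ therefore gives
\begin{equation}\label{eq:coercive}
\norm{\sqrt{\chi'}f}^2\leq C\,Q(f).
\end{equation}
The completion with respect to $Q$ is thus the weighted Sobolev space $H^1_0(Z_c)$. It contains a unique $u$ with $Q(u,f)=(F,f)$ for all $f$. Put $v=Du$. Then $Dv=F-\chi'u_0$, so $v\in H^1_{\mathrm{loc}}$ by ellipticity. Uniqueness implies the statement about reality.

\emph{Decay towards the boundary.} Put $\sigma=\kappa Tx^2$ with $\kappa\leq\frac12$. Then $2\sigma\leq T^2x^3+1$, so $\norm{e^\sigma F}\leq C$. The endomorphism $[D,\sigma]$ satisfies $|[D,\sigma]|^2\leq C\kappa^2\chi'$. Taking $f=e^{2\sigma}u$ gives
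\[
Q(e^\sigma u)-\norm{[D,\sigma]e^\sigma u}^2=\Re(e^\sigma F,e^\sigma u).
\]
By \eqref{eq:coercive} we can fix $\kappa$ so small that the left side is at least $\frac12Q(e^\sigma u)$. It follows that
\[
\norm{\sqrt{\chi'}e^\sigma u}+\norm{e^\sigma v}\leq C,
\]
which proves the first bound in \eqref{eq:bounds}. Now apply \eqref{eq:garding} to $e^\sigma v$ times a cut-off function with gradient $O(\delta^{-1})$. This yields
\begin{equation}\label{eq:agmon}
\norm{e^\sigma\nabla v}+\norm{e^\sigma y}\leq CT^2\qquad\text{on }Z_{c-\delta}.
\end{equation}

\emph{The error term.} The degree two part of $Dv=F-\chi'u_0$ says that $y=\db_a^*v_3$. Using both expressions for $y$ and \eqref{eq:dgla}, we get
\[
\db_ay=-\{E,v_1\},\qquad\db_a^*y=\{E,\cdot\}^*v_3.
\]
This completes the proof of \eqref{eq:system}. By Remark~\ref{rem:adjoint}, both right sides are pointwise at most $C\epsilon(|\nabla v|+T^2|v|)$. Let $\beta$ be a cut-off function which is supported in $Z_{c-\delta}$, equals $1$ on $Z_{c-2\delta}$ and has $|d\beta|\leq C/\delta$. On the support of $d\beta$ we have $\sigma\geq\kappa T\delta^2$. By ellipticity we may apply \eqref{eq:basic} to $\beta y$, and with \eqref{eq:agmon} we find
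\[
\norm{\beta y}\leq C\epsilon T^2+C\delta^{-1}T^2e^{-\kappa T\delta^2}.\qedhere
\]
\end{proof}

\subsection{Solving the Maurer--Cartan equation}

Fix an integer $m>4n+2$, on which constants may now depend, and put
\[
\norm f_{l,c}^2=\sum_{j\leq l}\int_{Z_c}|\nabla^jf|^2e^{-\tau\psi}.
\]
We record three facts, which hold uniformly for $1\leq c\leq3$. First, we apply the Sobolev inequality on the balls $\mc B_z$, intersected with $Z_c$ if they meet its compact smooth boundary. These balls have dimension $4n+2$ and map to $Z$ with multiplicity $O(e^{-(4n+2)\psi})$. Since $\tau\geq4n+4$, we get
\begin{equation}\label{eq:sob}
|\nabla^jf|\leq Ce^\psi\norm f_{l,c}\quad\text{on }Z_c,\qquad j<l-2n-1.
\end{equation}
Second, in every term of the Leibniz formula one factor can be estimated by \eqref{eq:sob}, so
\begin{equation}\label{eq:prod}
\norm{f\otimes f'}_{l,c}\leq C\norm f_{m,c}\norm{f'}_{l,c},\qquad l\leq m.
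\end{equation}
Third, let $D$ be formed with the weight $\tau x$. If $\norm a_{m+1,c}$ is small, we have interior regularity with the estimate
\begin{equation}\label{eq:ell}
\norm f_{l+1,c-\delta}\leq C\delta^{-\nu}\big(\norm{Df}_{l,c}+\norm f_{0,c}\big),\qquad l\leq m,
\end{equation}
for some $\nu=\nu(m)$. For $a=0$ this is the usual elliptic estimate integrated by \eqref{eq:local}. In that case it holds for any smooth weight, with $C$ depending on the weight. In general, Remark~\ref{rem:adjoint} and \eqref{eq:prod} show that the terms of $Df$ involving $a$ have norm at most $C\norm a_{m+1,c}\norm f_{l+1,c}$. They can therefore be absorbed when $f$ has compact support. Cut-off functions and mollification then give \eqref{eq:ell} in the standard way.

\begin{thm}\label{thm:MC}
For every real $a\in\mc A^1(Z_2)$ with $\norm a_{m+1,2}$ sufficiently small there is a real $\tilde a\in\mc A^1(Z_1)$ such that
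\[
E(\tilde a)=0,\qquad\norm{\tilde a-a}_{m+1,1}\leq C\norm{E(a)}_{m,2}.
\]
The map $a\mapsto\tilde a$ is continuous with respect to $\norm\cdot_{m+1,2}$ and $\norm\cdot_{m+1,1}$.
\end{thm}
\begin{proof}
We first describe one Newton step. Let $\delta\leq\frac1{10}$ and $1+5\delta\leq c\leq2$, let $\norm a_{m+1,c}$ be small, and put $\epsilon=\norm{E(a)}_{m,c}$. Let $T\geq\max(\delta^{-1},\tau)$, and suppose that $T^2\epsilon$ is small. By \eqref{eq:dgla} and \eqref{eq:sob}, Lemma~\ref{lem:solve} applies with $\chi_0(x)=\tau x$ and $F=E(a)$. Put $b=v_1$. Below, the exponent $\nu\geq2$ may increase from line to line, but depends only on $m$.

Repeated use of \eqref{eq:ell} in the first two equations of \eqref{eq:system} gives $\norm v_{m+1,c-4\delta}\leq CT^\nu\epsilon$. The third equation, Remark~\ref{rem:adjoint} and \eqref{eq:prod} then give $\norm{Dy}_{m-1,c-4\delta}\leq CT^\nu\epsilon^2$. Together with \eqref{eq:bounds} and \eqref{eq:ell}, this bounds $\norm y_{m,c-5\delta}$. Since $E(a-b)=y+\frac12\{b,b\}$, we arrive at
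\begin{equation}\label{eq:step}
\norm b_{m+1,c-5\delta}\leq C_1T^\nu\epsilon,\qquad
\norm{E(a-b)}_{m,c-5\delta}\leq C_1T^\nu\big(\epsilon+e^{-\kappa T\delta^2}\big)\epsilon.
\end{equation}
No derivatives have been lost.

Now set $\delta_j=2^{-j}/10$, $c_j=1+2^{-j}$ and $T_j=8^jT_0$, so that $c_{j+1}=c_j-5\delta_j$. Put $\lambda=8^{-\nu}/2$, and fix $T_0\geq\max(10,\tau)$ so large that
\[
C_1T_j^\nu e^{-\kappa T_j\delta_j^2}=C_18^{j\nu}T_0^\nu e^{-\kappa2^jT_0/100}\leq\lambda/2\qquad\text{for all }j\geq0.
\]
Starting with $a^{(0)}=a$, perform the step with parameters $c_j,\delta_j,T_j$ to obtain $a^{(j+1)}=a^{(j)}-b^{(j)}$. Let $\epsilon_j=\norm{E(a^{(j)})}_{m,c_j}$. If $a$ is small, then $C_1T_0^\nu\epsilon_0\leq\lambda/2$. By induction, \eqref{eq:step} gives
\[
\epsilon_j\leq\lambda^j\epsilon_0,\qquad T_j^\nu\epsilon_j\leq2^{-j}T_0^\nu\epsilon_0,\qquad\norm{b^{(j)}}_{m+1,c_{j+1}}\leq2^{-j}C_1T_0^\nu\epsilon_0.
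\]
For small $a$, these inequalities also ensure the smallness assumptions of the next step. So $a^{(j)}$ converges on $Z_1$ to a real solution $\tilde a$ with the stated bound.

The solution of the Dirichlet problem in Lemma~\ref{lem:solve} depends continuously on $a$ in $H^1$. Applying \eqref{eq:ell} to differences shows that each $b^{(j)}$ depends continuously on $a$ in the norm of \eqref{eq:step}. As the convergence is uniform in $a$, the limit is continuous too.
\end{proof}

\subsection{Infinitesimal deformations without symmetries}

In a chart around $o$, let $\ell\subset V$ be the quaternionic line corresponding to $o$. Choose complex linear coordinates $\pi=(\pi_0,\pi_1)$ on $\ell$ and $w$ on $\ell^\perp$. These two subspaces are orthogonal for $d\Theta_0$. Let $\mf q$ be the space of homogeneous quadratic polynomials in $(\pi,w)$, and put
\[
\mc H_d=S^d(\ell^\perp)^*\otimes H^1(\CP^1,\mc O(2-d)).
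\]
If $b\in\mc A^1$ is defined near the twistor fiber over $o$, we define $[b]_d\in\mc H_d$ as follows. Discard the $d\bar w$-components of $b$, and take the terms of bidegree $(d,0)$ in the Taylor expansion in $(w,\bar w)$ at $w=0$. Their coefficients are $\mc O(2-d)$-valued $(0,1)$-forms on $\CP^1$, and we pass to Dolbeault classes. Clearly
\begin{equation}\label{eq:exact}
[\db\mu]_d=0\qquad\text{for all }\mu\in\mc A^0\text{ of class }C^{d+1}.
\end{equation}
Put $d_0=3\dim\mf q+3$. We call $\alpha\in\mc A^1$ \emph{asymmetric} if the linear map
\[
\mf q\to\bigoplus_{d\leq d_0}\mc H_d,\qquad\mu\mapsto\big([\{\alpha,\mu\}]_d\big)_d
\]
is injective. This is an open condition on the $(d_0+1)$-jet of $\alpha$ along the fiber over $o$.

\begin{lem}\label{lem:localalpha}
There is a smooth, real, $\db$-closed, asymmetric form $\alpha_{\mathrm{loc}}\in\mc A^1$ on $\{\pi\neq0\}$.
\end{lem}
\begin{proof}
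Call $b=p(w)\gamma(\pi)$ \emph{elementary of degree $d$} if $p$ is a homogeneous polynomial of degree $d$ and $\gamma$ is a smooth $\mc O(2-d)$-valued $(0,1)$-form on $\CP^1$. Such a form is $\db$-closed. For $\mu\in\mf q$, the bracket $\{b,\mu\}$ is a sum of elementary forms of degrees $d-1,d,d+1$. We claim that for $\mu\neq0$ and any $d\geq5$ we can choose $b$ so that one of the classes of $\{b,\mu\}$ is non-zero.

Let $\pi_0l_0(w)+\pi_1l_1(w)$ be the mixed part of $\mu$. If it is non-zero, take $p\neq0$ and let $\gamma$ represent the \v Cech class $\pi_0^{-1}\pi_1^{3-d}$. Then $[\{b,\mu\}]_{d+1}$ is a non-zero multiple of
\[
pl_1\otimes\partial_{\pi_0}[\gamma]-pl_0\otimes\partial_{\pi_1}[\gamma].
\]
This does not vanish, as the classes $\pi_0^{-2}\pi_1^{3-d}$ and $\pi_0^{-1}\pi_1^{2-d}$ are linearly independent. If the mixed part is zero, then $\mu$ lies in $\mf{sl}(2,\C)\oplus\mf{sp}(2n,\C)$, which acts faithfully on $\mc H_d\cong S^d\C^{2n}\otimes S^{d-4}\C^2$. This proves the claim.

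Choose elementary forms of degrees $5,8,11,\dots$ in turn, each of which lowers the dimension of the common kernel in $\mf q$. After at most $\dim\mf q$ steps this kernel is zero. The forms contribute in disjoint ranges of degrees, so their sum is asymmetric. Write the sum as $\alpha'+i\alpha''$ with $\alpha',\alpha''$ real. Some maximal minor of the linear map attached to $\alpha'+\lambda\alpha''$ is a non-zero polynomial in $\lambda$. Hence this form is asymmetric for some real $\lambda$.
\end{proof}

\begin{prop}\label{prop:alpha}
There is a real, $\db$-closed, asymmetric $\alpha\in\mc A^1(Z_2)$ with $\norm\alpha_{m+1,2}<\infty$.
\end{prop}
\begin{proof}
We use the classical proof of Runge approximation by weights. The point $o$ is a strict local minimum of $\psi$. Choose a cut-off function $\beta$ on $M$ which equals $1$ near $o$ and is supported in a small ball, so that $\psi>c_*>\psi(o)$ on the support of $d\beta$ for some $c_*$. The form $F=\db(\beta\alpha_{\mathrm{loc}})$ is real and $\db$-closed, with compact support in $\{\psi>c_*\}$. Let $\chi_1\geq0$ be a smooth convex function which vanishes exactly on $(-\infty,c_*]$, and let $\chi_0(x)=\tau x+\lambda\chi_1(x)$. Then $\norm F_{\chi_0}\to0$ as $\lambda\to\infty$.

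For fixed $\lambda>0$, apply Lemma~\ref{lem:solve} with $a=0$, $c=3$, $\delta=\frac1{10}$, and take a weak limit as $T\to\infty$. We obtain real forms $u,v$ on $Z_{5/2}$ with
\[
Du=v,\qquad Dv=F-\chi_0'u_0,\qquad\db v_1=F,\qquad\norm u_{\chi_0}+\norm v_{\chi_0}\leq C\norm F_{\chi_0},
\]
where $C$ is independent of $\lambda$. By \eqref{eq:ell}, $\norm{v_1}_{m+1,2}$ is finite. Over a fixed neighborhood of $o$ we have $F=0$ and $\chi_0(\psi)=\tau\psi$. There $(u,v)$ solves a homogeneous elliptic system independent of $\lambda$, so $v\to0$ in $C^\infty$ as $\lambda\to\infty$. Thus $\alpha=\beta\alpha_{\mathrm{loc}}-v_1$ has the required properties for large $\lambda$.
\end{proof}

\section{Complete metrics and ends of finite volume}\label{sec:metrics}

\subsection{The deformed hyper-K\"ahler cone}

The following is a version of the inverse twistor construction \cite{LeB89}. We give the proof because we need uniform estimates, and because the result must be valid across $\partial M$. Norms of tensors on $P$ are measured in charts, on a fixed sphere in $V$. We use finitely many charts over the compact part. For a point in a cusp we use a chart taking it to a fixed point of $\Hyp^n$.

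\begin{prop}\label{prop:cone}
Given $l\geq3$, let $m$ be sufficiently large. Let $a\in\mc A^1(Z_1)$ be real, with $E(a)=0$ and with $\epsilon=\norm a_{m+1,1}$ small, and put $\Theta=\Theta_0+a$. Then on $P'=P|_{\{\psi<1/2\}}$ there are a $\C^*$-equivariant local diffeomorphism $\Psi:P'\to P$ and a conical pseudo-hyper-K\"ahler metric $\hat g$, whose K\"ahler forms satisfy $\Psi^*d\Theta=2(\omega_2-i\omega_3)$. They depend continuously on $a$, and
\[
\Psi-\id=O(\epsilon e^\psi),\qquad\hat g-\hat g_0=O(\epsilon e^\psi)\qquad\text{in }C^l.
\]
\end{prop}
\begin{proof}
\emph{Twistor lines.} Let $\psi(x)<\frac12$, and let $\ell_x\cong\C^2$ be the corresponding quaternionic line in a chart. We look for a $\C^*$-equivariant map $\Psi_x(v)=v+f(v)$ from $\ell_x\setminus0$ to $V$ whose differential sends $T^{0,1}\ell_x$ into $\ker d\Theta$. Thus $f$ is a section of $V\otimes\mc O(1)$ over $\CP^1$, and by Lemma~\ref{lem:kernel} the condition reads
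\begin{equation}\label{eq:lines}
\db f=\sum_k(X_{a_k}\circ\Psi_x)\;\overline{\partial\Psi_x^k}.
\end{equation}
The right side is a $V\otimes\mc O(1)$-valued $(0,1)$-form on $\CP^1$: it has weight one, and its contraction with $\bar\zeta$ vanishes because $\sum a_k\bar z^k=0$.

We require the components of $f$ to be $L^2$-orthogonal to $H^0(\mc O(1))$. Here we use the $\Sp(1)$-invariant inner product on $\ell_x$, which is unique up to scale. Since $H^1(\mc O(1))=0$, the operator $\db$ is an isomorphism from such sections to $(0,1)$-forms, in H\"older spaces. The implicit function theorem gives a unique small solution of \eqref{eq:lines}. If $m$ is large, this solution is $C^{l+2}$ jointly in $(x,v)$ and continuous in $a$, and it is $O(\epsilon e^{\psi(x)})$ by \eqref{eq:sob}. The constants are uniform over the cusps, by our choice of charts. The equation and the normalization are $G$-equivariant, so the $\Psi_x$ define a global map $\Psi$. As $a$ is real, uniqueness also shows that $\Psi$ commutes with $R_\bj$.

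\emph{The K\"ahler forms.} Put $\Theta'=\Psi^*\Theta$. Trivialize $P'$ locally, with fiber coordinate $q=\pi_0+\bj\pi_1$. The fields $\partial/\partial\bar\pi_0$ and $\partial/\partial\bar\pi_1$ lie in $\ker d\Theta'$, and therefore also annihilate $\Theta'=\frac12\iota_\zeta d\Theta'$. By Cartan's formula, the coefficients of $\Theta'$ are holomorphic in $\pi$. Being homogeneous, they are polynomials. Using $\Theta'(\zeta)=0$ and $R_\bj^*\Theta'=\overline{\Theta'}$, we find
\[
\Theta'=\varrho\,(\pi_0d\pi_1-\pi_1d\pi_0)+\pi_0^2\varpi-2i\pi_0\pi_1\varpi_1+\pi_1^2\overline\varpi,
\]
where $\varrho$ is a real function, $\varpi_1$ a real one-form and $\varpi$ a complex one-form on the base. This says that $\Theta'$ is the $\bj$-component of the $\Im\HH$-valued form
\[
\theta=\varrho\,\Im(\bar q\,dq)+\bar q\,(\bi\varpi_1+\bj\varpi)\,q.
\]
We have $R_q^*\theta=\bar q\,\theta q$ for constant $q\in\HH^*$. This property and $\Theta'$ determine $\theta$, so $\theta$ is globally defined. Write $\frac12d\theta=\bi\omega_1+\bj\omega_2+\bk\omega_3$, so that $d\Theta'=2(\omega_2-i\omega_3)$.

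For small $\epsilon$, Lemma~\ref{lem:kernel} shows that $\ker(\omega_2-i\omega_3)$ is the $(0,1)$-bundle of an almost complex structure. Hence $(\omega_2^{-1}\omega_3)^2=-1$. By equivariance, the same holds for $\omega_3^{-1}\omega_1$ and $\omega_1^{-1}\omega_2$. The product of these three endomorphisms is the identity, so up to sign they satisfy the quaternion relations. It follows that $\hat g=\pm\omega_1\omega_2^{-1}\omega_3$ is symmetric and that the $\omega_\mu$ are its fundamental forms. We choose the signs as in the case $a=0$. Since the $\omega_\mu$ are closed, Hitchin's lemma \cite[Lem.~6.8]{Hit} shows that $\hat g$ is pseudo-hyper-K\"ahler.

By construction $I_1$ restricts to the standard complex structure on each fiber, and by equivariance so do $I_2$ and $I_3$. Thus the $I_\mu\xi$ generate the $\Sp(1)$-action. The Lie derivative of $\hat g$ along $\xi$ is $2\hat g$. Moreover $\hat g(\xi,\cdot)=\pm\iota_{I_1\xi}\omega_1$ is closed, because $I_1\xi$ preserves $\omega_1$. Hence $\nabla\xi=\id$. The estimate for $\hat g$ follows from those for $a$ and $\Psi$.
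\end{proof}

\subsection{Completeness, curvature and Killing fields}

\begin{thm}\label{thm:general}
Let $(\hat M,\rho)$ be admissible. For small $s>0$ there are complete quaternionic K\"ahler manifolds $(X_s,g_s)$, diffeomorphic to $M$ and with the scalar curvature of $g_0$, such that:
\begin{enumerate}[\upshape(i)]
\item In each cusp of $M$ we have $g_s-g_0=O(se^\psi)$ in $C^2$, and the corresponding end has finite volume. The ends corresponding to the components of $\partial M$ have infinite volume.
\item The sectional curvature of $g_s$ lies in $[-4-Cs,-1+Cs]$.
\item No open subset of $X_s$ admits a non-zero Killing field.
\item Every interval $(0,s_0)$ contains a continuum of parameters for which no two of the metrics are locally isometric.
\end{enumerate}
\end{thm}
\begin{proof}
Put $l=d_0+10$ and choose $m$ as in Proposition~\ref{prop:cone}, with $m>l+2n+1$. Let $\alpha$ be given by Proposition~\ref{prop:alpha}. Since $E(s\alpha)=\frac12s^2\{\alpha,\alpha\}$, Theorem~\ref{thm:MC} gives a continuous family of real solutions $a_s$ with
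\begin{equation}\label{eq:as}
\norm{a_s-s\alpha}_{m+1,1}\leq Cs^2.
\end{equation}
Let $\Theta_s,\Psi_s,\hat g_s$ be the data of Proposition~\ref{prop:cone}. Evaluating $-\hat g_s(\xi,\xi)$ on the unit vectors of a fixed $\Sp(1)$-invariant fiber norm on $P$ defines a function $r_s$ on $\{\psi<\frac12\}\subset\hat M$. Put $X_s=\{r_s>0\}$, and let $g_s$ be the metric given by Theorem~\ref{thm:swann}. The function $r_0$ is a defining function for $\partial M$. By the estimate for $\hat g_s$, the set $X_s$ arises from $M$ by a $C^1$-small displacement of its compact boundary, and so is diffeomorphic to $M$.

\emph{The region near $\partial M$.} Let $e$ be a local unit section of $P$ near a point of $\partial M$, and let $\ell$ be the null line at that point. For $s=0$, the common kernel of the forms $e^*\vartheta_\mu$ is identified with $\ell^\perp/\ell$, on which $h$ is positive definite. Cover $\partial M$ by finitely many such sections. By compactness there are a constant $A$, a compact collar $\mc U$ around $\partial M$ and a Riemannian metric $\bar g$ on $\mc U$ such that
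\[
e^*\Big(\hat g_s+A\sum\vartheta_\mu^2\Big)\geq\bar g\qquad\text{on }\mc U
\]
for all small $s$. Shrinking $\mc U$ and the range of $s$, we may assume $|r_s|\leq1/(2A)$ on $\mc U$. Then \eqref{eq:metric} gives
\begin{equation}\label{eq:lower}
g_s\geq\frac{\bar g}{r_s}+\frac{dr_s^2}{8r_s^2}\qquad\text{on }\mc U\cap X_s.
\end{equation}
So $g_s$ is positive definite there, and every curve approaching $\{r_s=0\}$ has infinite length. The volume form is at least $r_s^{-2n}\vol_{\bar g}$, which is not integrable near any boundary component. Since $\hat g_0$ is flat, $e^*R_{\hat g_s}=O(s)$ with respect to $\bar g$. Theorem~\ref{thm:swann} and \eqref{eq:lower} now give
\begin{equation}\label{eq:W1}
|W_s|_{g_s}\leq r_s^{-1}\cdot Cs\cdot r_s^2=Csr_s\qquad\text{on }\mc U\cap X_s.
\end{equation}

\emph{The remaining region.} On $M\setminus\mc U$, formula \eqref{eq:metric} and Proposition~\ref{prop:cone} give
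\begin{equation}\label{eq:W2}
g_s-g_0=O(se^\psi)\ \text{ in }C^l,\qquad|W_s|_{g_s}\leq Cse^\psi.
\end{equation}
In particular $\frac12g_0\leq g_s\leq2g_0$ there. Thus $g_s$ is Riemannian and complete, and (i) and (ii) follow.

So far $g_s$ is only of class $C^l$. But it is Einstein, hence real-analytic in harmonic coordinates \cite{DK}. We give $X_s$ the analytic structure defined by these coordinates, which does not change its diffeomorphism type.

\emph{Killing fields.} Suppose that (iii) fails for a sequence $s\to0$. Local Killing fields of an analytic metric extend to the universal cover \cite{Nom}. Hence each of these $g_s$ has a non-zero Killing field on a fixed small ball $\mc B$ around $o$. Lift it to a Killing field $Y_s$ of $\hat g_s$ on $P|_{\mc B}$, as in Theorem~\ref{thm:swann}, and normalize its one-jet at a fixed point to have norm one. The one-jet of a Killing field is parallel for a connection built from the metric and its curvature, and $\hat g_s\to\hat g_0$ in $C^l$. So a subsequence converges in $C^{l-2}_{\mathrm{loc}}$ to a field $Y_0\neq0$.

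The field $Y_s$ preserves $\Theta'_s=\Psi_s^*\Theta_s$ and commutes with the $\C^*$-action. Therefore the function $\Theta_s'(Y_s)$ has weight two, and its differential $-\iota_{Y_s}d\Theta_s'$ vanishes on $\ker d\Theta_s'$. The map $\Psi_s$ is invertible near the fiber over $o$. By Lemma~\ref{lem:kernel}, $\mu_s=\Theta'_s(Y_s)\circ\Psi_s^{-1}$ satisfies
\begin{equation}\label{eq:mu}
\db\mu_s+\{a_s,\mu_s\}=0
\end{equation}
over a fixed smaller ball. The $\mu_s$ converge in $C^{l-2}$ to the holomorphic function $\mu_0=\Theta_0(Y_0)$. This function is non-zero, because $\ker d\Theta_0$ contains no non-zero real vector. Its Taylor coefficients of degree $d$ in $w$ are holomorphic sections of $\mc O(2-d)$, so $\mu_0\in\mf q$.

By \eqref{eq:exact} and \eqref{eq:mu}, $[\{a_s/s,\mu_s\}]_d=0$ for all $d\leq d_0$. Passing to the limit with \eqref{eq:as} and \eqref{eq:sob} gives $[\{\alpha,\mu_0\}]_d=0$ for all $d\leq d_0$. This contradicts the asymmetry of $\alpha$ and proves (iii).

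\emph{Distinct metrics.} By \eqref{eq:W1} and \eqref{eq:W2}, $|W_s|$ tends to zero at every end, uniformly in $s$. Hence $\sup_{X_s}|W_s|$ is a continuous function of $s$. It vanishes for $s=0$. For $s>0$ it is positive, since otherwise $g_s$ would be locally isometric to $g_0$, contrary to (iii). So it takes every value in some interval. Locally isometric complete analytic manifolds have isometric universal covers, and thus the same value of this supremum. This proves (iv).
\end{proof}

\subsection{Admissible manifolds with prescribed cusps}\label{sec:sum}

The underlying manifolds are classical Klein combinations. On the boundary, this operation is the connected sum of spherical quaternionic contact manifolds, cf.~\cite{SW}. What we have to supply is the function $\rho$.

\begin{prop}\label{prop:sum}
For any cusp groups $\Gamma_1,\dots,\Gamma_k$ there is an admissible pair $(\hat M,\rho)$ whose cusps are those of the manifolds $\Gamma_i\backslash\Hyp^n$, and for which $\{\rho\geq0\}$ is a boundary connected sum of the manifolds $(\Gamma_i\backslash\mc N)\times[0,\infty)$.
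\end{prop}
\begin{proof}
\emph{A local modification.} Consider the relatively compact set $U=\{t>-1,\ |q_n|<e^8\}$ in $\HH^n$, and put $p=\frac12\log|q_n|$. On $\Hyp^n$ we have $p=\frac12(B_0-B_\infty)$ by \eqref{eq:bus}, so $|dp|\leq1$. Let $f:\R\to\R$ be smooth with
\begin{equation}\label{eq:f}
f=0\ \text{ on }[3,\infty),\qquad0\leq f'\leq2,\qquad|f''|\leq\tfrac12,
\end{equation}
and put $\rho=te^{-2f(p)}$. Since $f\leq0$, the inequality $\rho>-1$ implies $t>-1$. Where $t>0$ we have $\varphi=B_\infty+f(p)$, and so
\begin{align*}
d\varphi&=\big(1-\tfrac{f'}2\big)\,dB_\infty+\tfrac{f'}2\,dB_0,\\
\Hess\varphi&=\big(1-\tfrac{f'}2\big)\Hess B_\infty+\tfrac{f'}2\Hess B_0+f''dp^2.
\end{align*}
Thus condition (iii) of Definition~\ref{def:adm} holds. We use two choices of $f$ satisfying \eqref{eq:f}.
\begin{enumerate}[(a)]
\item Let $f'$ decrease from $2$ to $0$ on $[-3,3]$, with $f'-1$ odd. Then $f(-p)=f(p)-2p$. The inversion $\iota\in G$ exchanging $q_0$ and $q_n$ satisfies $p\circ\iota=-p$ and $t\circ\iota=te^{-4p}$. Therefore $\rho\circ\iota=\rho$.
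\item Let $f'$ be supported in $[-3,3]$, with $f'(0)=1$ and $f''(0)>0$. Then $\rho$ is smooth across $\{q_n=0\}$. In the expression
\[
\varphi=\tfrac12\log(|q_n|/t)+\big(f(p)-p\big),
\]
the first term is non-negative and vanishes exactly where $q'=0$ and $q_n\in\R_{>0}$. The second has a strict local minimum at $p=0$. So $\varphi$ has a strict local minimum at $(q',q_n)=(0,1)$.
\end{enumerate}

\emph{Gluing.} Conjugating $\Gamma_i$ by a dilation $(q',q_n)\mapsto(\lambda q',\lambda^2q_n)$ does not change the isometry type of $\Gamma_i\backslash\Hyp^n$. Since $\Gamma_i$ acts freely on $\mc N$, for large $\lambda$ we can arrange that $\hat C_{\Gamma_i}$ contains $k$ disjoint embedded $\mc N$-translates of $U$. Start with $\rho=t$ on each $\hat C_{\Gamma_i}$. In $\hat C_{\Gamma_1}$, make modification (b) in one copy of $U$ and modification (a) in the other $k-1$ copies. In each $\hat C_{\Gamma_i}$ with $i\geq2$, make modification (a) in one copy.

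Discard the set $\{\rho\leq-1\}$, as well as the subset $\{p\leq-1\}$ of each copy of type (a). Pair the copies of type (a) in $\hat C_{\Gamma_1}$ with those in $\hat C_{\Gamma_2},\dots,\hat C_{\Gamma_k}$, and in each pair identify the regions $\{|p|<1,\ \rho>-1\}$ by $\iota$. The result is a manifold $\hat M$ with transition maps in $G$, on which $\rho$ is a well-defined proper map to $(-1,\infty)$.

Locally $\rho$ is a positive multiple of $t$, which gives condition (i). Since $t\leq|q_n|$, the function $\rho$ is bounded on what remains of the copies of $U$, which gives (ii). Conditions (iii) and (iv) were checked above. Finally, $\{t\geq0,\ |q_n|\leq1\}$ is a half-ball centered on the boundary, so the gluing is a boundary connected sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:one}]
The manifold $M$ of Proposition~\ref{prop:sum} has fundamental group $\Gamma_1*\dots*\Gamma_k$. Its boundary is a connected sum of the $\Gamma_i\backslash\mc N$, so $M$ has exactly $k+1$ ends. Apply Theorem~\ref{thm:general} with $Cs<\varepsilon$. In a cusp, $-\psi$ differs by a bounded amount from the distance to a base point, so the decay in (i) is exponential. Asphericity follows from the Cartan--Hadamard theorem. For the corollary, take $k=1$ and let $\Gamma_1$ be a lattice in $\mc N$. Such a lattice exists because $\mc N$ has rational structure constants.
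\end{proof}

\begin{rem}
For $k=2$, the covering of $X$ associated with the kernel of $\Gamma_1*\Gamma_2\to\Gamma_2$ contains infinitely many disjoint isometric copies of the first end. So in every dimension $4n$ there are also complete, negatively curved quaternionic K\"ahler manifolds without local Killing fields which have infinitely many ends of finite volume.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Agm} S.~Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.
\bibitem{ACDM} D.~V.~Alekseevsky, V.~Cort\'es, M.~Dyckmanns and T.~Mohaupt, \emph{Quaternionic K\"ahler metrics associated with special K\"ahler manifolds}, J.\ Geom.\ Phys.\ 92 (2015), 271--287.
\bibitem{AV} A.~Andreotti and E.~Vesentini, \emph{Carleman estimates for the Laplace--Beltrami equation on complex manifolds}, Publ.\ Math.\ IH\'ES 25 (1965), 81--130.
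\bibitem{Ber} M.~Berger, \emph{Sur les groupes d'holonomie homog\`ene des vari\'et\'es \`a connexion affine et des vari\'et\'es riemanniennes}, Bull.\ Soc.\ Math.\ France 83 (1955), 279--330.
\bibitem{Cor} V.~Cort\'es, \emph{A note on quaternionic K\"ahler manifolds with ends of finite volume}, arXiv:2205.13806.
\bibitem{CRT} V.~Cort\'es, M.~R\"oser and D.~Thung, \emph{Complete quaternionic K\"ahler manifolds with finite volume ends}, arXiv:2105.00727.
\bibitem{Dem} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.
\bibitem{DK} D.~DeTurck and J.~Kazdan, \emph{Some regularity theorems in Riemannian geometry}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 14 (1981), 249--260.
\bibitem{Fow} U.~Fowdar, \emph{Einstein metrics on bundles over hyperK\"ahler manifolds}, arXiv:2105.04254.
\bibitem{Ham} R.~S.~Hamilton, \emph{Deformation of complex structures on manifolds with boundary I}, J.\ Differential Geom.\ 12 (1977), 1--45.
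\bibitem{Hit} N.~J.~Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc.\ London Math.\ Soc.\ 55 (1987), 59--126.
\bibitem{Hor} L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\db$ operator}, Acta Math.\ 113 (1965), 89--152.
\bibitem{KR} A.~Kapustin and L.~Rozansky, \emph{Three-dimensional topological field theory and symplectic algebraic geometry II}, arXiv:0909.3643.
\bibitem{LeB89} C.~LeBrun, \emph{Quaternionic-K\"ahler manifolds and conformal geometry}, Math.\ Ann.\ 284 (1989), 353--376.
\bibitem{LeB91} C.~LeBrun, \emph{On complete quaternionic-K\"ahler manifolds}, Duke Math.\ J.\ 63 (1991), 723--743.
\bibitem{LL} M.~Li and H.~Liu, \emph{Poincar\'e--Einstein 4-manifolds with cusps}, arXiv:2605.25462.
\bibitem{MW} L.~J.~Mason and M.~Wolf, \emph{Twistor actions for self-dual supergravities}, Comm.\ Math.\ Phys.\ 288 (2009), 97--123.
\bibitem{Nom} K.~Nomizu, \emph{On local and global existence of Killing vector fields}, Ann.\ of Math.\ 72 (1960), 105--120.
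\bibitem{Sal} S.~Salamon, \emph{Quaternionic K\"ahler manifolds}, Invent.\ Math.\ 67 (1982), 143--171.
\bibitem{SW} Y.~Shi and W.~Wang, \emph{On conformal qc geometry, spherical qc manifolds and convex cocompact subgroups of $\Sp(n+1,1)$}, arXiv:1509.05961.
\bibitem{Swa} A.~Swann, \emph{HyperK\"ahler and quaternionic K\"ahler geometry}, Math.\ Ann.\ 289 (1991), 421--450.
\bibitem{Web} S.~M.~Webster, \emph{A new proof of the Newlander--Nirenberg theorem}, Math.\ Z.\ 201 (1989), 303--316.
\bibitem{Ye} Y.-G.~Ye, \emph{The singular LeBrun transform: complex conformal and contact geometry}, arXiv:2611.21010.
\end{thebibliography}

\end{document}
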